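\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pardeg}{\operatorname{par-deg}}
\newcommand{\parch}{\operatorname{par-ch}}
\newcommand{\parc}{\operatorname{par-c}}
\newcommand{\Dpar}{\Delta_{\mathrm{par}}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
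\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\title[Parabolic Higgs sheaves: a direct proof]{A Direct Proof of the Parabolic Bogomolov--Gieseker Inequality and of the Existence of Pluriharmonic Metrics over Compact K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C07, 32Q15, 14J60}
\keywords{parabolic Higgs sheaf, Hermitian--Einstein metric, Bogomolov--Gieseker inequality, tame harmonic bundle}

\begin{document}

\begin{abstract}
Jiang and Li proved the Bogomolov--Gieseker inequality for stable regular parabolic Higgs sheaves on compact K\"ahler manifolds, and constructed adapted pluriharmonic metrics when the parabolic characteristic numbers vanish. We give a short proof of both theorems. It solves the Hermitian--Einstein equation for the given sheaf, weights and K\"ahler form, without resolving the sheaf or perturbing any of the data.
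\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Simpson proved that stable Higgs bundles on compact K\"ahler manifolds carry Hermitian--Einstein metrics, and treated tame harmonic bundles on punctured curves \cite{Si88,Si90}. In higher dimension, Biquard studied logarithmic Higgs bundles along a smooth divisor \cite{Bi}, while Li--Narasimhan and Li studied parabolic bundles without Higgs field \cite{LN,Li}. For a projective manifold with a simple normal crossing divisor, Mochizuki established both the Bogomolov--Gieseker inequality and the correspondence with tame harmonic bundles \cite{Mo06}. His argument reduces to surfaces by taking ample hypersurface sections.

Jiang and Li \cite{JL} recently obtained these results on every compact K\"ahler manifold, for reflexive parabolic sheaves with real weights. Our purpose is to simplify their proof.

\subsection{Difficulties}

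There are two obstacles. The sheaf and its flags can be singular in codimension three, and the residues can have nilpotent parts. In \cite{JL} the first is removed by passing to a root stack, flattening and destackifying. The second is removed by perturbing the weights. One must then return to the original data along a sequence of weights and degenerating K\"ahler forms, which takes uniform Sobolev, heat kernel and Green function estimates.

We leave both obstacles in place. They prevent us from having a reference metric with bounded mean curvature, but a metric with \emph{integrable} curvature can be written down on \(X\setminus D\) directly, and this turns out to be enough.

\subsection{Main results}

Let \((X,\omega)\) be a connected compact K\"ahler manifold of dimension \(n\ge2\), and let \(D\) be a simple normal crossing divisor. Put \(U=X\setminus D\) and \(\Omega=\omega^{n-2}/(n-2)!\). For a regular parabolic Higgs sheaf \((E_*,\theta)\) of rank \(r\), put \(\Dpar(E_*)=\parc_1(E_*)^2-2r\parch_2(E_*)\). The terminology is recalled in Section~\ref{sec:def}. The two main theorems of \cite{JL} are the following.

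\begin{alphthm}\label{thm:A}
If \((E_*,\theta)\) is \(\omega\)-stable, then \(\int_X\Dpar(E_*)\wedge\Omega\ge0\).
\end{alphthm}

\begin{alphthm}\label{thm:B}
Suppose that \((E_*,\theta)\) is polystable, and that \(\pardeg_\omega\) and \(\int_X\parch_2\wedge\,\Omega\) vanish on each stable summand. Then \(E|_U\) has a pluriharmonic metric \(H\) which is acceptable and adapted to \(E_*\). The growth filtration of \(H\) forms a regular filtered Higgs bundle with \(\theta\); in particular, \(E_*\) is locally abelian.
\end{alphthm}

We deduce both from one existence statement, which assumes nothing about the residues or the Chern numbers. A superscript \(0\) denotes the trace-free part.

\begin{alphthm}\label{thm:C}
If \((E_*,\theta)\) is \(\omega\)-stable, then \(E|_U\) has a smooth Hermitian metric \(h\) with the following properties.
\begin{enumerate}
\item \(\Lambda\Psi_h^0=0\), where \(\Psi_h=F_h+[\theta,\theta^{\dagger h}]\), and \(\frac{\ii}{2\pi}\Tr F_h\) is the restriction of the harmonic representative of \(\parc_1(E_*)\).
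\item \(h\) is adapted to \(E_*\) outside an analytic set \(Z\subset D\) of codimension at least three in \(X\).
\item \(\displaystyle\int_U\bigl(|\Psi_h^0|^2+2|\partial_h\theta|^2\bigr)\le\frac{4\pi^2}{r}\int_X\Dpar(E_*)\wedge\Omega\).
\end{enumerate}
\end{alphthm}

\subsection{Outline of the proof}

\noindent\textit{The reference metric.}
We declare suitably weighted local generators of the parabolic lattices to be a Parseval frame. The resulting metric has a one-sided curvature bound, even where the sheaf is singular. Hence its curvature is bounded with respect to a K\"ahler form \(\Gamma=\alpha+dd^cu\) on \(U\), where \(u\) is essentially minus the logarithm of its determinant. The form \(\Gamma\) has finite volume, which justifies the integrations by parts. Its potential \(u\) is the barrier that controls the solutions.

\smallskip
\noindent\textit{The Hermitian--Einstein metric.}
We solve the Dirichlet problem on an exhaustion of \(U\). Testing the equation against a \emph{bounded} function of the relative logarithm makes Simpson's stability argument work for integrable curvature. A linear cutoff then gives the energy inequality.

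\smallskip
\noindent\textit{Sources.}
No result of \cite{JL} is used, but several of its ideas are. These are the refined flags (\cite[Lemmas~3.1 and 3.2]{JL}, following \cite{Mo06}), the logarithmic factors attached to them (\cite[Lemma~7.2]{JL}), the use of a scalar barrier (\cite[\S7.3]{JL}), the transgression on Dirichlet domains (\cite[Theorem~4.12]{JL}), and the last step by reflexivity (\cite[Proposition~6.2]{JL}). The linear cutoff goes back to \cite[\S7]{Si88}, and the combination of Dirichlet exhaustion with stability to \cite{Mo20}. Nonlinear test functions appear in \cite{UY}. Metrics on sheaves patched from local presentations appear in \cite{Ou}, and our curvature bound is a form of Demailly's gluing argument \cite{De92}. The comparison of Chern forms follows Mumford \cite{Mu}.

\subsection{Organization of the paper}

Section~\ref{sec:def} contains the definitions and the quoted results. Section~\ref{sec:ref} builds the reference metric, and Section~\ref{sec:cw} computes its Chern--Weil integrals. Theorems~\ref{thm:C} and~\ref{thm:A} are proved in Section~\ref{sec:he}, and Theorem~\ref{thm:B} in Section~\ref{sec:ph}.

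\section{Definitions and conventions}\label{sec:def}

The definitions are those of \cite{JL}. Let \(D_i\), \(i\in I\), be the irreducible components of \(D\). For \(D=\varnothing\) the theorems are in \cite{Si88}, so we assume \(D\ne\varnothing\).

\begin{defn}
A \emph{regular parabolic Higgs sheaf} is a reflexive sheaf \(E\), locally free on \(U\), with the following data. For each \(i\) there is a decreasing left-continuous filtration \((F_i^aE)_{a\in\RR}\) by coherent sheaves, with \(F_i^0E=E\) and \(F_i^{a+1}E=F_i^aE(-D_i)\). It has finitely many jumps in \([0,1)\), and the quotients \(\Gr_i^a=F_i^aE/F_i^{>a}E\) are torsion-free on \(D_i\). There is also a field \(\theta:E\to E\otimes\Omega_X^1(\log D)\) with \(\theta\wedge\theta=0\) which preserves the filtrations.

The reflexive lattices \(E^{\bc}\), \(\bc\in\RR^I\), are given by \(E^{\bc}=\bigcap_iF_i^{c_i}E\) on \([0,1)^I\) and by \(E^{\bc+\mathbf e_i}=E^{\bc}(-D_i)\). We call \(E_*\) \emph{locally abelian} if it is locally a sum of parabolic line bundles.
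\end{defn}

\begin{defn}
The parabolic Chern character is given by the formula of Iyer and Simpson \cite{IS},
\begin{equation}\label{eq:IS}
 \parch(E_*)\int_{[0,1]^I}e^{-\sum t_i[D_i]}d\bt
 =\int_{[0,1]^I}e^{-\sum t_i[D_i]}\operatorname{ch}(E^{-\bt})\,d\bt .
\end{equation}
In particular \(\parc_1(E_*)=c_1(E)+\sum_iw_i(E)[D_i]\), where \(w_i(E)=\sum_{0\le a<1}a\rk\Gr_i^a\). The degree \(\pardeg_\omega\) pairs this class with \(\omega^{n-1}/(n-1)!\), and \(\mu=\pardeg_\omega/\rk\). \emph{Stability} means \(\mu(F_*)<\mu(E_*)\) for every saturated \(\theta\)-invariant \(F\) with \(0<\rk F<r\), equipped with the induced filtrations. \emph{Polystable} means a direct sum of stable objects of equal slope.
\end{defn}

\begin{defn}
For a metric \(h\) on \(E|_U\), let \(P^{\bc}(h)\) be the sheaf of holomorphic sections over \(U\) whose norm is locally \(O(\prod_i|z_i|^{c_i-\epsilon})\) for all \(\epsilon>0\), where \(D_i=\{z_i=0\}\). The metric is \emph{adapted} if \(P^{\bc}(h)=E^{\bc}\) for all \(\bc\). It is \emph{acceptable} if \(F_h\) is bounded near \(D\) with respect to \(h\) and the Poincar\'e metric. Put
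\[
 D''=\bar\partial+\theta,\qquad D'_h=\partial_h+\theta^{\dagger h},\qquad
 \cF_h=(D''+D'_h)^2=\Psi_h+\partial_h\theta+(\partial_h\theta)^{\dagger h}.
\]
The metric is \emph{pluriharmonic} if \(\cF_h=0\).
\end{defn}

We write \(dd^c=\ii\partial\bar\partial\) and \(\Lambda=\Lambda_\omega\). Functions are integrated against \(\omega^n/n!\). For an endomorphism-valued two-form \(T\) we put \(Q(T)=\Tr(T^0\wedge T^0)\). The letter \(C\) denotes a constant that may change from line to line.

Besides the identities of \cite[\S3]{Si88}, resolution of singularities, and the standard extension and support theorems for plurisubharmonic functions, meromorphic functions and positive currents \cite{Dem}, we quote four results.

\begin{enumerate}
\item[(Q1)] \cite{Do}, \cite[Theorem~5.1, Proposition~3.5]{ZZZ}. Consider a Higgs bundle with metric \(K\) on a connected compact K\"ahler manifold with nonempty smooth boundary, and let \(c\in\RR\). There is a metric \(h\) with \(\ii\Lambda\Psi_h=c\Id\) and \(h=K\) on the boundary. A local bound on \(\log(K^{-1}h)\) gives interior \(C^1\) bounds, and hence bounds on all derivatives.

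\item[(Q2)] \cite{UY,Po}. An orthogonal projection \(\pi\in W^{1,2}_{\mathrm{loc}}\) of a holomorphic Hermitian bundle with \((\Id-\pi)\bar\partial\pi=0\) is, outside an analytic set of codimension two, the projection onto a saturated coherent subsheaf.

\item[(Q3)] \cite{No}. On a compact K\"ahler manifold, holomorphic one-forms with logarithmic poles along a normal crossing divisor are closed.

\item[(Q4)] \cite[Chapter~8]{Mo07}, \cite[\S2.5]{Mo09}. Let \(h\) be a pluriharmonic metric on a Higgs bundle over the complement of coordinate hyperplanes in a polydisc. Assume that it is tame: the coefficients of the characteristic polynomial of \(\theta\) extend as logarithmic symmetric differentials. Then \(h\) is acceptable, and the sheaves \(P^{\bc}(h)\) are locally free and form a locally abelian parabolic bundle on which \(\theta\) is logarithmic.
\end{enumerate}

The local statement (Q4) is needed only in Section~\ref{sec:ph}, at the same point as in \cite{JL}.

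\section{The reference metric}\label{sec:ref}

\subsection{Refinement and local splitting}

\begin{lem}\label{lem:refine}
The filtration \((F_i^aE)_{0\le a\le1}\) can be refined to a \(\theta\)-invariant chain
\[
 E=L_i^0\supset L_i^1\supset\cdots\supset L_i^{m_i}=E(-D_i)
\]
such that each \(L_i^q/L_i^{q+1}\) is nonzero and torsion-free on \(D_i\), and the residue acts on it by a constant \(\lambda_i(q)\).
\end{lem}

\begin{proof}
Let \(R\) be the residue on \(\Gr_i^a\). Its characteristic polynomial \(\prod_k(T-\lambda_k)\) has constant coefficients, since \(D_i\) is compact. The kernels of the partial products \(\prod_{k\le l}(R-\lambda_k)\) have torsion-free quotients. They are preserved by the coefficients of \(\theta\), which commute with \(R\). Take their inverse images and delete repetitions.
\end{proof}

Let \(w_i(q)\in[0,1)\) be the weight of the graded piece in which \(L_i^q/L_i^{q+1}\) occurs. It is nondecreasing in \(q\). For \(0\le q_i\le m_i\) put \(L^{\bq}=\bigcap_iL_i^{q_i}\). By torsion-freeness, \(L^{\bq}=L^{\bq-m_i\mathbf e_i}(-D_i)\) when \(q_i=m_i\). A \emph{smooth section} of \(L^{\bq}\) is locally a combination of holomorphic ones with smooth coefficients.

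In local formulas near a point \(x\), the index \(i\) runs over the components \(D_i=\{z_i=0\}\) through \(x\). A smooth frame \((e_k)\) near \(x\) is \emph{split}, with levels \(0\le p_i(k)<m_i\), if for each \(\bq\) the smooth sections of \(L^{\bq}\) are spanned by the
\begin{equation}\label{eq:split}
 z^{\bn}e_k,\qquad n_i=1\text{ if }p_i(k)<q_i,\quad n_i=0\text{ otherwise}.
\end{equation}
In such a frame \(E^{\bc}\) is spanned by the sections \(\prod_iz_i^{\lceil c_i-w_i(p_i(k))\rceil}e_k\).

\begin{lem}
There is an analytic set \(Z\subset D\) of codimension at least three in \(X\) such that \(X'=X\setminus Z\) contains no triple point of \(D\), and each point of \(X'\) has a holomorphic split frame.
\end{lem}

\begin{proof}
Let \(Z\) consist of the triple points and the non-locally-free loci of \(E\) on \(X\), of the \(E/L_i^q\) on \(D_i\), and of the \(E/(L_i^q+L_j^{q'})\) on \(D_i\cap D_j\). These sheaves are respectively reflexive, torsion-free and coherent, so each locus has codimension at least three in \(X\). Off \(Z\) the chains define flags of subbundles of \(E|_{D_i}\), and on \(D_i\cap D_j\) the two flags meet with constant ranks. Choose a local frame on \(D_i\cap D_j\) adapted to both flags. Extend it along \(D_i\) and along \(D_j\), adapted to the respective flag, and then to a neighborhood in \(X\).
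\end{proof}

\subsection{Construction of the metric}

Choose smooth metrics on the \(\cO(D_i)\) such that the canonical sections satisfy \(\phi_i:=-\log|\sigma_i|^2\ge2\), and put \(\phi=\sum_i\phi_i\). For a large constant \(C_\gamma\),
\[
 \gamma:=C_\gamma\omega-\sum_idd^c\log\phi_i\ \ge\ \omega+\sum_i\phi_i^{-2}\,\ii\partial\phi_i\wedge\bar\partial\phi_i .
\]
The forms \(dz_i/(z_i\phi_i)\), \(d\log\phi_i\) and \(dd^c\log\phi_i\) are \(\gamma\)-bounded. Define
\[
 \psi_i(q)=|\sigma_i|^{w_i(q)}\phi_i^{-2q}\quad(0\le q<m_i),\qquad
 \psi(\bq)=\prod_i\psi_i(q_i),
\]
and extend to all \(q\ge0\) by \(\psi_i(q+m_i)=|\sigma_i|\psi_i(q)\) and \(w_i(q+m_i)=w_i(q)+1\). Since \(w_i(m_i-1)<w_i(m_i)\), we have for all \(q\)
\begin{equation}\label{eq:gain}
 \psi_i(q+1)\le C\phi_i^{-2}\psi_i(q).
\end{equation}

Cover \(X\) by finitely many open sets on which every \(L^{\bq}\), \(0\le q_i<m_i\), has finitely many generators. Choose smooth cutoff functions supported in these sets and without common zero. List all the generators as \(s_j\), with multi-index \(\bq_j\) and cutoff \(\rho_j\), and put
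\[
 v_j=\rho_js_j/\psi(\bq_j).
\]
Let \(K_0\) be the metric on \(E|_U\) whose dual is \(|\xi|^2=\sum_j|\xi(v_j)|^2\). Equivalently,
\begin{equation}\label{eq:parseval}
 \Id=\sum_jv_j\otimes v_j^\dagger;\qquad\text{in particular }|v_j|\le1 .
\end{equation}
Until Section~\ref{sec:he}, endomorphisms are measured by \(K_0\).

\begin{lem}\label{lem:size}
\textup{(a)} A smooth section \(s\) of \(L^{\bq}\) satisfies \(|s|\le C\psi(\bq)\) near every point of \(X\), including the points of \(Z\).

\textup{(b)} In a split frame, \(K_0\) is comparable with \(\diag(\psi(\bp(k))^2)\).
\end{lem}

\begin{proof}
Part (a) follows from \(|v_j|\le1\), by using the generators whose cutoff does not vanish at the point. It gives \(|e_k|\le C\psi(\bp(k))\). In \eqref{eq:split} put \(q_i'=p_i(k)+n_im_i\). Then \(\bq'\ge\bq\), so
\begin{equation}\label{eq:level}
 |z^{\bn}|\,\psi(\bp(k))\asymp\psi(\bq')\le C\psi(\bq).
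\end{equation}
Expanding each \(s_j\) in the frame, we see that the dual frame satisfies \(|e_k^*(v_j)|\le C/\psi(\bp(k))\). Thus \(|e_k^*|\le C/\psi(\bp(k))\), and the two bounds give (b).
\end{proof}

\subsection{Curvature estimates}

\begin{lem}\label{lem:curv}
The form \([\theta,\theta^\dagger]\) is \(\gamma\)-bounded on \(U\), and \(\ii F_{K_0}\ge-C\gamma\Id\) in the sense of Griffiths.
\end{lem}

\begin{proof}
Near any point of \(X\) write \(\theta=\sum_{i\le\ell}A_i\,dz_i/z_i+\sum_{k>\ell}A_k\,dz_k\). The coefficients commute and preserve each \(L^{\bq}\). By Lemma~\ref{lem:size}(a) and \eqref{eq:parseval}, they are bounded.

Fix \(i\le\ell\) and put \(\lambda_j=\lambda_i(q_{j,i})\). Then \((A_i-\lambda_j)s_j\) is a section of \(L^{\bq_j+\mathbf e_i}\), so \eqref{eq:gain} gives \(A_iv_j=\lambda_jv_j+O(\phi_i^{-2})\). By \eqref{eq:parseval}, every fixed polynomial \(g\) satisfies
\[
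 g(A_i)=\sum_jg(\lambda_j)\,v_j\otimes v_j^\dagger+O(\phi_i^{-2}).
\]
Apply this to \(g(T)=T\), and to a polynomial \(g\) with \(g(\lambda_j)=\bar\lambda_j\) for all \(j\). We get \(A_i^\dagger=g(A_i)+O(\phi_i^{-2})\). Hence \([A_k,A_i^\dagger]\) and its adjoint \([A_i,A_k^\dagger]\) are \(O(\phi_i^{-2})\) for every \(k\). When also \(k\le\ell\), symmetry gives the bound \(O(\phi_i^{-1}\phi_k^{-1})\). This proves the first claim.

Let \(\xi\) be a nonvanishing local holomorphic section of \(E^*|_U\), and put \(a_j=|\xi(v_j)|^2\). Where \(a_j>0\) we have
\[
 dd^c\log a_j=dd^c\log\rho_j^2-dd^c\log\psi(\bq_j)^2\ge-C\rho_j^{-2}\gamma .
\]
Lemma~\ref{lem:size}(a), applied on the support of \(\rho_j\), gives \(a_j\le C\rho_j^2|\xi|^2\). Therefore, on a dense open set and then by continuity everywhere,
\[
 dd^c\log|\xi|^2\ge|\xi|^{-2}\sum_ja_j\,dd^c\log a_j\ge-C\gamma,
\]
with \(C\) independent of \(\xi\). Taking \(\nabla\xi=0\) at a given point bounds the curvature of \(E^*\) from above, which is the second claim.
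\end{proof}

Let \(\ell_E\) be the product of \(\prod_i|\sigma_i|^{2w_i(E)}\) and a smooth metric on the line bundle \(\det E\). We choose the latter so that \(\frac{\ii}{2\pi}F_{\ell_E}\) is the harmonic representative of \(\parc_1(E_*)\). The \emph{reference metric} is
\[
 K=e^{u_0/r}K_0,\qquad u_0=\log(\ell_E/\det K_0).
\]
Thus \(\det K=\ell_E\). The metrics \(K\) and \(K_0\) have the same adjoints, endomorphism norms and trace-free curvature.

\begin{prop}\label{prop:Gamma}
There are a K\"ahler form \(\alpha\) and a quasi-plurisubharmonic function \(u\) on \(X\), smooth on \(U\), such that \(\Gamma=(\alpha+dd^cu)|_U\) has these properties.
\begin{enumerate}
\item \(\Gamma\ge\gamma\), and \(F_{K_0}\), \(F_K\) and \(\Psi_K\) are \(\Gamma\)-bounded.
\item \(-C\phi\le u\le-\sum_i\log\phi_i\) on \(U\), and \(-u\le C\log\phi\) locally on \(X'\).
\item \(\int_U\Gamma^n<\infty\).
\end{enumerate}
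Consequently, \(\Gamma\)-bounded forms of top degree are integrable, and
\begin{equation}\label{eq:L1}
 |\Psi_K|_\omega\le C\Lambda\Gamma\in L^1(U).
\end{equation}
\end{prop}

\begin{proof}
For large \(C_0\), the form \(\Theta=\ii F_{K_0}+C_0\gamma\Id\) is Griffiths semipositive. Put \(\Gamma=\Tr\Theta+\gamma\). Then \(0\le\Theta\le\Gamma\Id\), and polarization shows that \(\Theta\) is \(\Gamma\)-bounded. With Lemma~\ref{lem:curv} this proves (1). Moreover \(\Gamma=\alpha+dd^cu\), where
\[
 \alpha=\ii F_{\ell_E}+(rC_0+1)C_\gamma\omega,\qquad
 u=u_0-(rC_0+1)\sum_i\log\phi_i+\text{const}.
\]
The form \(\alpha\) is K\"ahler if \(C_0\) is large.

By Lemma~\ref{lem:size}(b), \(u_0=\sum_ic_i\log\phi_i+O(1)\) locally on \(X'\), with constants \(c_i\). This gives the local bound in (2). Take \(C_0\) so large that \(rC_0\ge c_i\) for all \(i\). Then \(u+\sum_i\log\phi_i\) is locally bounded above on \(X'\), and its \(dd^c\) is at least \(-C\omega\) on \(U\) because \(\Tr\Theta\ge0\). It therefore extends quasi-plurisubharmonically across \(D\setminus Z\), and then across \(Z\). So it is bounded above, and we fix the constant to make it nonpositive. In the same way \(u\) extends to \(X\).

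The cokernel of \(\bigwedge^rE\to\det E\) is supported in \(D\), so a power of \(\prod_i\sigma_i\) annihilates it. Local sections of \(E\) are \(K_0\)-bounded. Hence the \(\det K_0\)-norm of a local generator of \(\det E\) is at most \(e^{C\phi}\), and \(u\ge-C\phi\).

For (3), take a smooth convex function \(\kappa\) which is constant on \((-\infty,-1]\) and is the identity on \([0,\infty)\). Since \(u\to-\infty\) along \(D\), the form \(\alpha+dd^c\kappa(u+m)\) is smooth on \(X\). It is at least \(\kappa'\Gamma+(1-\kappa')\alpha\ge0\), and it equals \(\Gamma\) where \(u>-m\). Thus \(\int_{u>-m}\Gamma^n\le\int_X\alpha^n\) for all \(m\).

Finally, \eqref{eq:L1} follows by diagonalizing \(\Gamma\) with respect to \(\omega\).
\end{proof}

\section{Chern--Weil identities}\label{sec:cw}

\subsection{A connection representing the parabolic Chern character}

\begin{lem}\label{lem:model}
There is a connection \(\nabla^w\) on \(E|_U\) whose curvature \(F^w\) extends smoothly to \(X'\), such that
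\begin{enumerate}
\item \(\Tr\exp(\frac{\ii}{2\pi}F^w)\) represents \(\parch(E_*)|_{X'}\);
\item \(F^w\) and \(\nabla_{K_0}-\nabla^w\) are \(\gamma\)-bounded locally on \(X'\).
\end{enumerate}
\end{lem}

\begin{proof}
We work on \(X'\), and all sections are smooth.

\smallskip
\noindent\textit{Step 1: commuting gradings.}
Let \(\mathcal A\) be the algebra of endomorphisms preserving every \(L^{\bq}\). Call \(G\in\mathcal A\) an \emph{\(i\)-grading} if \((G-q)L_i^q\subset L_i^{q+1}\) for \(0\le q<m_i\). In a split frame, \(\diag(p_i(k))\) is one, so a partition of unity gives one near all of \(D_i\). Its eigenvalues there are close to \(0,\dots,m_i-1\). Let \(\Pi_{i,q}\) be the corresponding spectral projections, defined by contour integrals. They lie in \(\mathcal A\), since by Cayley--Hamilton the resolvent is a polynomial in \(G\) with smooth coefficients. The resolvent acts on \(L_i^{q}/L_i^{q+1}\) as \((\zeta-q)^{-1}\), so \(\Pi_{i,q'}\) acts there as \(\delta_{qq'}\). Hence \(G_i=\sum_qq\Pi_{i,q}\) is a diagonalizable \(i\)-grading.

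We make the \(G_i\) commute by induction. Before diagonalizing a \(j\)-grading \(G\), replace it near \(D_i\cap D_j\), for each \(i<j\), by the \(j\)-grading \(\sum_q\Pi_{i,q}G\Pi_{i,q}\). These intersections are disjoint in \(X'\), so cutoff functions allow this. After shrinking, the \(G_i\) are defined on neighborhoods \(V_i\) of \(D_i\) and commute on overlaps.

If \((e_k)\) is a split frame at \(x\), the map \(e_k\mapsto\prod_i\Pi_{i,p_i(k)}e_k\) belongs to \(\mathcal A\) and is unipotent at \(x\). Its inverse also belongs to \(\mathcal A\). Thus every point of \(D\) has a split frame with \(G_ie_k=p_i(k)e_k\), and we use only such frames below.

\smallskip
\noindent\textit{Step 2: the connection.}
Choose smooth metrics \(\|\cdot\|\) on \(\cO(D_i)|_{X'}\) with \(\|\sigma_i\|=1\) outside a closed set \(B_i\subset V_i\), and let \(\vartheta_i\) be their Chern forms. By a partition of unity, choose a smooth connection \(\nabla\) on \(E|_{X'}\) with \(\nabla G_i=0\) near \(B_i\) for all \(i\). For arbitrary real functions \(b_i\) on \(\{0,\dots,m_i-1\}\), put
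\[
 \nabla^b=\nabla+\sum_ib_i(G_i)\,\partial\log\|\sigma_i\|^2 .
\]
Its curvature is given by
\[
 \tfrac{\ii}{2\pi}F^b=\tfrac{\ii}{2\pi}F_\nabla+\sum_ib_i(G_i)\vartheta_i ,
\]
and the terms on the right commute. In our split frames,
\begin{equation}\label{eq:conn}
 \nabla^be_k=\sum_ib_i(p_i(k))\frac{dz_i}{z_i}\,e_k+\sum_{\bp(l)=\bp(k)}\alpha_{lk}e_l,
\end{equation}
with smooth one-forms \(\alpha_{lk}\).

Take \(b_i=\lfloor t_i+w_i\rfloor\). Then \(E^{-\bt}\) has the frame \(\prod_iz_i^{-b_i(p_i(k))}e_k\), in which \(\nabla^b\) is smooth by \eqref{eq:conn}. So \(\Tr\exp(\frac{\ii}{2\pi}F^b)\) represents \(\operatorname{ch}(E^{-\bt})\). Insert this in \eqref{eq:IS} and use
\[
 \int_0^1e^{(\lfloor t+a\rfloor-t)\vartheta}dt=e^{a\vartheta}\int_0^1e^{-t\vartheta}dt .
\]
This proves (1) for the choice \(b=w\).

\smallskip
\noindent\textit{Step 3: comparison with \(K_0\).}
The form \(F^w\) is smooth and preserves levels, so it is bounded by Lemma~\ref{lem:size}(b). Put \(a=\nabla_{K_0}-\nabla^w\). Since \(e_k\) is a section of \(L^{\bp(k)}\), we have \(|\bar\partial e_k|\le C\psi(\bp(k))\). With \eqref{eq:conn} this bounds \(a^{0,1}\).

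For a section \(s\) of \(L^{\bq}\), we claim that
\begin{equation}\label{eq:good}
 \bigl|\nabla^ws-\partial\log\psi(\bq)^2\otimes s\bigr|_{K_0,\gamma}\le C\psi(\bq).
\end{equation}
It suffices to treat \(s=z^{\bn}e_k\) from \eqref{eq:split}. By \eqref{eq:conn} and \eqref{eq:level}, up to terms of size \(O(\psi(\bq))\) the expression equals
\[
 \sum_i\bigl(w_i(q_i')-w_i(q_i)\bigr)\frac{dz_i}{z_i}\otimes s .
\]
The \(i\)-th term vanishes if \(q_i'=q_i\). Otherwise \(|s|\le C\phi_i^{-2}\psi(\bq)\) by \eqref{eq:gain}, while \(|dz_i/z_i|_\gamma\le C\phi_i\). This proves \eqref{eq:good}.

It follows that \(\nabla^w\) applied to the dual metric \(\sum_j\rho_j^2\psi(\bq_j)^{-2}s_j\otimes\bar s_j\) is \(\gamma\)-bounded. As \(\nabla_{K_0}\) annihilates that tensor, \(a+a^\dagger\) is \(\gamma\)-bounded. Its \((1,0)\)-part is \(a^{1,0}+(a^{0,1})^\dagger\), so \(a\) is \(\gamma\)-bounded.
\end{proof}

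\subsection{The discriminant}

Put
\[
 \mathcal I=\frac{4\pi^2}r\int_X\Dpar(E_*)\wedge\Omega,\qquad
 J(\beta)=\int_U(1-\phi/\beta)_+\,Q(\cF_K)\wedge\Omega .
\]

\begin{prop}\label{prop:cw}
We have \(\liminf_{\beta\to\infty}J(\beta)\le\mathcal I\).
\end{prop}

\begin{proof}
Fix a smooth probability density \(\varrho\) with compact support in \((1,2)\), and set
\[
 \chi_T=\int\bigl(1-\phi/(Tt)\bigr)_+\,\varrho(t)\,dt .
\]
This is a fixed smooth function of \(\phi/T\). It has compact support in \(U\) and tends to \(1\) as \(T\to\infty\). Since \(|d\phi|_\gamma\le C\phi\) and \(dd^c\phi\) is bounded,
\[
 |d\chi_T|_\Gamma+|dd^c\chi_T|_\Gamma\le C\min(1,\phi/T).
\]
By Proposition~\ref{prop:Gamma}(3) and dominated convergence, every \(\Gamma\)-bounded form \(\zeta\) therefore satisfies
\begin{equation}\label{eq:stokes}
 \int_Ud\chi_T\wedge\zeta\to0,\qquad\int_Udd^c\chi_T\wedge\zeta\to0 .
\end{equation}
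The integral \(\int\chi_TQ(\cF_K)\wedge\Omega\) is an average of \(J\) over \([T,2T]\), so it suffices to show that it tends to \(\mathcal I\).

\smallskip
\noindent\textit{Step 1: the Chern curvature.}
Since \(\dim_\RR Z\le2n-6\), the map \(H_c^{2n-4}(X',\RR)\to H^{2n-4}(X,\RR)\) is onto. Write \(\Omega=\Omega'+d\xi\), where \(\xi\) is smooth on \(X\) and \(\Omega'\) is closed with compact support in \(X'\). The form \(Q(F_K)=Q(F_{K_0})\) is closed and \(\Gamma\)-bounded. So \(\int\chi_TQ(F_K)\wedge d\xi\to0\), by Stokes' theorem and \eqref{eq:stokes}.

With \(a=\nabla_{K_0}-\nabla^w\), the Chern--Simons formula reads
\[
 Q(F_{K_0})-Q(F^w)=2d\int_0^1\Tr\Bigl(a^0\wedge\bigl((1-t)F^w+tF_{K_0}-t(1-t)a\wedge a\bigr)\Bigr)dt .
\]
The primitive is \(\Gamma\)-bounded on the support of \(\Omega'\) by Lemma~\ref{lem:model}(2). Also \(Q(F^w)\) represents \(\frac{4\pi^2}r\Dpar(E_*)|_{X'}\) by Lemma~\ref{lem:model}(1). Using \eqref{eq:stokes} again,
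\[
 \lim_{T\to\infty}\int\chi_TQ(F_K)\wedge\Omega=\int Q(F^w)\wedge\Omega'=\mathcal I .
\]

\smallskip
\noindent\textit{Step 2: the Higgs field.}
By (Q3), \(\Tr\theta\) is closed, so \(\Tr\cF_K=\Tr F_K\). Put \(\eta=\ii\Tr(\theta\wedge\theta^\dagger)\). The \((2,2)\)-part of \(Q(\cF_K)-Q(F_K)\) is
\[
 2\Tr\bigl(F_K\wedge[\theta,\theta^\dagger]\bigr)+2\Tr\bigl(\partial_K\theta\wedge\bar\partial\theta^\dagger\bigr)=2dd^c\eta .
\]
It remains to show that \(\int dd^c\chi_T\wedge\eta\wedge\Omega\to0\).

Let \(\lambda_1,\dots,\lambda_r\in T_x^*X\) be the joint eigenvalues of \(\theta\) at \(x\in U\), and put \(\eta_0=\sum_k\ii\lambda_k\wedge\bar\lambda_k\). An upper triangular matrix \(A\) satisfies Henrici's inequality \cite{He},
\[
 \sum_{k<l}|A_{kl}|^2\le\sum_{k,l}(l-k)|A_{kl}|^2=\Tr\bigl(\diag(1,\dots,r)[A^\dagger,A]\bigr).
\]
Apply it to \(\theta(v)\) in Schur form, for a tangent vector \(v\). Lemma~\ref{lem:curv} gives \(0\le\eta-\eta_0\le C\gamma\). By \eqref{eq:stokes}, we may therefore replace \(\eta\) by \(\eta_0\).

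The eigenvalues sweep out the spectral variety, a subvariety of the total space of \(\Omega_X^1(\log D)\) which is finite over \(X\). Take a projective resolution \(S\) of each component dominating \(X\), such that the preimage of \(D\) has normal crossings. Then \(S\) is compact K\"ahler. The tautological form \(\lambda\) on \(S\) is logarithmic, hence closed by (Q3). Now \(\int dd^c\chi_T\wedge\eta_0\wedge\Omega\) is a sum, with multiplicities, of the integrals \(\int_Sdd^c\chi_T\wedge\ii\lambda\wedge\bar\lambda\wedge\Omega\). These vanish by Stokes' theorem.
\end{proof}

\subsection{Degrees of weak subsheaves}

Put \(c=2\pi\mu(E_*)/\operatorname{Vol}(X)\) and \(\Phi=\ii\Lambda\Psi_K-c\Id\). By the choice of \(\ell_E\), this is the trace-free part of \(\ii\Lambda\Psi_K\). It is integrable by \eqref{eq:L1}.

\begin{prop}\label{prop:degree}
Let \(\pi\in W^{1,2}_{\mathrm{loc}}(U)\) be a \(K\)-orthogonal projection of rank \(k\), \(0<k<r\), with \((\Id-\pi)D''\pi=0\) and \(D''\pi\in L^2(U)\). Then its image extends to a saturated \(\theta\)-invariant subsheaf \(F\subset E\), and
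\[
 \int_U\bigl(\Tr(\pi\Phi)-|D''\pi|^2\bigr)=2\pi k\bigl(\mu(F_*)-\mu(E_*)\bigr).
\]
\end{prop}

\begin{proof}
By (Q2), \(\pi\) defines a saturated invariant subsheaf \(F\) over \(U\). Where it is a subbundle, the Gauss--Codazzi formula gives
\begin{equation}\label{eq:GC}
 \ii\Lambda F_{\det(K|_F)}=\Tr(\pi\Phi)+kc-|D''\pi|^2\in L^1 .
\end{equation}
Let \(f\) be a local generator of \(\det F\), viewed as a section of \(\bigwedge^kE\). Since \(F_K\) is \(\Gamma\)-bounded,
\[
 \mathcal T=dd^c\log|f|_K^2+C_1\Gamma
\]
is a closed positive current on \(U\) for large \(C_1\). It does not charge analytic sets of codimension two, so it has finite mass by \eqref{eq:GC}. By the Skoda--El Mir theorem it extends to a closed positive current on \(X\).

\smallskip
\noindent\textit{Extension.}
Take a small polydisc \(V\subset X'\) with \(D\cap V=\{z_1=0\}\), and a plurisubharmonic potential \(v\) of the extended current on \(V\). The manifold \(V\setminus D\) is Stein and homotopy equivalent to a circle. So \(\det F\) has a generator \(f\) over it, and each pluriharmonic function on it has the form \(2\operatorname{Re}G+a\log|z_1|\) with \(G\) holomorphic. Hence
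\[
 \log|e^{-G}f|_K^2=v-C_1u+a\log|z_1|+\text{(smooth function on \(V\))}.
\]
The right side is locally at most \(C\phi\). By Lemma~\ref{lem:size}(b), \(e^{-G}f\) is meromorphic on \(V\). The ratios of the Pl\"ucker coordinates of \(F\), in a local meromorphic frame of \(E\), are thus meromorphic off \(Z\cup\operatorname{Sing}D\). By Levi's theorem they extend across this set. The sections of \(E\) lying in the resulting meromorphic subspace form a saturated coherent extension \(F\). It is \(\theta\)-invariant because it is so generically.

\smallskip
\noindent\textit{Degree.}
Let \(\ell_F\) be a smooth metric on \(\det F\) multiplied by \(\prod_i|\sigma_i|^{2w_i(F)}\), and put \(g=\log(\det(K|_F)/\ell_F)\). Outside an analytic set \(Z_F\supset Z\cup\operatorname{Sing}D\) of codimension at least two, \(F\) is a subbundle meeting the flags with constant ranks. There it is locally spanned by part of a split frame. By Lemma~\ref{lem:size}(b), \(g=\sum_ic_i'\log\phi_i+O(1)\) locally off \(Z_F\), with constants \(c_i'\).

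For large \(C_2\), the function \(g+C_2u\) is quasi-plurisubharmonic on \(U\) and locally bounded above off \(Z_F\). So it extends quasi-plurisubharmonically to \(X\). Both \(g+C_2u\) and \(u\) are \(O(\log\phi)\) near generic points of \(D\), so their generic Lelong numbers along \(D\) vanish. Consequently the current \(dd^cg\) on \(X\) has no mass on \(D\cup Z_F\), and \(\int_{U\setminus Z_F}\Lambda dd^cg=0\). The integral of \eqref{eq:GC} therefore equals \(\int\ii\Lambda F_{\ell_F}=2\pi\pardeg_\omega(F_*)\).
\end{proof}

\section{Hermitian--Einstein metrics and the Bogomolov--Gieseker inequality}\label{sec:he}

In this section \((E_*,\theta)\) is stable, and norms refer to \(K\) and \(\omega\) unless indicated otherwise. For a large regular value \(\beta\) of \(\phi\), put \(M_\beta=\{\phi\le\beta\}\). Applying (Q1) on each component gives a metric \(h_\beta=Ke^{s}\), \(s=s_\beta\), with
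\[
 \ii\Lambda\Psi_{h_\beta}=c\Id\text{ on }M_\beta,\qquad s=0\text{ on }\partial M_\beta .
\]
The function \(\Tr s\) is harmonic with zero boundary values, so it vanishes. We extend \(s\) by zero. Constants below do not depend on \(\beta\).

\subsection{The barrier and the test function}

\begin{lem}\label{lem:barrier}
There is \(C_*\) such that \(|s|\le C_*(\|s\|_{L^1}-u)\) on \(U\).
\end{lem}

\begin{proof}
Put \(v=\log(\Tr e^s/r)\). Since \(\Tr s=0\), we have \(0\le v\le|s|\le C(1+v)\). On \(M_\beta\), \cite[Lemma~3.1]{Si88} and \eqref{eq:L1} give
\[
 \Lambda dd^cv\ge-|\Phi|\ge-C_3\Lambda\Gamma .
\]
As \(v\ge0\) vanishes on \(\partial M_\beta\), its extension by zero only adds a nonnegative measure to the Laplacian. Also \(\alpha+dd^cu\) is a positive current on \(X\) which equals \(\Gamma\) on \(U\). Hence \(\Lambda dd^c(v+C_3u)\ge-C_3\Lambda\alpha\) on \(X\). Green's formula on \((X,\omega)\) gives \(v+C_3u\le C(1+\int v)\). We conclude using \(-u\ge\log2\).
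\end{proof}

\begin{lem}\label{lem:test}
Let \(N>0\), and let \(\tau:\RR\to\RR\) be smooth with \(\tau(0)=0\) and \(0<\tau'\le1\). Then \(y=\tau(s/N)\) satisfies
\[
 \int_{M_\beta}\int_0^N\bigl|e^{ty/2}(D''y)e^{-ty/2}\bigr|^2dt\le-\int_{M_\beta}\Tr(\Phi y).
\]
\end{lem}

\begin{proof}
The equation for \(h_\beta\) is \(\ii\Lambda D''(e^{-s}D'_Ke^s)=-\Phi\). Pair it with \(y\), which vanishes on the boundary. The K\"ahler identities give
\[
 \int\langle e^{-s}D'_Ke^s,D'_Ky\rangle=-\int\Tr(\Phi y).
\]
At a point, choose an orthonormal basis in which \(s\) and \(y\) are diagonal, with entries \(s_a\) and \(y_a\). For a smooth function \(g\), the entry \((D'_Kg(s))_{ab}\) is \((D'_Ks)_{ab}\) times the divided difference of \(g\) at \(s_a,s_b\). Also \(|(D'_Ky)_{ab}|=|(D''y)_{ba}|\). The integrand on the left is therefore
\[
 \sum_{a,b}\frac{e^{s_b-s_a}-1}{y_b-y_a}\,|(D''y)_{ba}|^2,
\]
where the quotient is read as a limit if \(s_a=s_b\). By the mean value theorem, \(s_b-s_a=N'(y_b-y_a)\) with \(N'\ge N\). So the coefficient is \(\int_0^{N'}e^{t(y_b-y_a)}dt\), which is at least \(\int_0^Ne^{t(y_b-y_a)}dt\).
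\end{proof}

\subsection{Stability and the uniform bound}

The next proof is Simpson's argument \cite[\S5]{Si88}, applied to a truncation of \(s/\|s\|_{L^1}\).

\begin{prop}\label{prop:bound}
Along any sequence \(\beta_\nu\to\infty\), the norms \(\|s_{\beta_\nu}\|_{L^1}\) are bounded. Hence \(|s_{\beta_\nu}|\le-Cu\le C\phi\).
\end{prop}

\begin{proof}
Write \(s_\nu=s_{\beta_\nu}\), and suppose that \(N_\nu=\|s_\nu\|_{L^1}\to\infty\) along a subsequence. By Lemma~\ref{lem:barrier},
\begin{equation}\label{eq:dom}
 |s_\nu/N_\nu|\le C_*(1-u/N_\nu).
\end{equation}
Choose \(\tau\) as in Lemma~\ref{lem:test}, bounded and equal to the identity on \([-2C_*,2C_*]\). The endomorphisms \(y_\nu=\tau(s_\nu/N_\nu)\) are uniformly bounded. On each compact subset of \(U\) they equal \(s_\nu/N_\nu\) for large \(\nu\).

Since \(\Phi\in L^1\), Lemma~\ref{lem:test} bounds \(D''y_\nu\) in \(L^2(U)\). Being self-adjoint, the \(y_\nu\) are then bounded in \(W^{1,2}_{\mathrm{loc}}(U)\). Pass to a subsequence with \(y_\nu\to y\) almost everywhere and \(D''y_\nu\rightharpoonup D''y\) in \(L^2(U)\). As \(u\in L^1\), \eqref{eq:dom} and dominated convergence give \(\|y\|_{L^1}=1\) and \(\Tr y=0\).

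In Lemma~\ref{lem:test}, restrict the inner integral to \([0,R]\). Let \(\nu\to\infty\), using weak lower semicontinuity on the left and dominated convergence on the right. Then let \(R\to\infty\). In a pointwise eigenbasis of \(y\) we obtain
\begin{equation}\label{eq:limit}
 \int_U\sum_{a,b}\Bigl(\int_0^\infty e^{t(y_b-y_a)}dt\Bigr)|(D''y)_{ba}|^2\le-\int_U\Tr(\Phi y).
\end{equation}
Thus \((D''y)_{ba}=0\) whenever \(y_b\ge y_a\). In particular the real functions \(\Tr y^k\) satisfy \(\bar\partial\Tr y^k=0\), so they are constant. Hence \(y\) has constant eigenvalues \(\mu_1<\dots<\mu_m\), and \(m\ge2\) because \(y\) is nonzero and trace-free.

For \(j<m\), let \(\pi_j\) project onto the eigenspaces with eigenvalue at most \(\mu_j\), and put \(\delta_j=\mu_{j+1}-\mu_j\). Each \(\pi_j\) is a polynomial in \(y\). The entry \((D''\pi_j)_{ba}\) equals \((D''y)_{ba}/(y_b-y_a)\) if \(y_b\le\mu_j<y_a\), and is zero otherwise. So \(\pi_j\) satisfies the hypotheses of Proposition~\ref{prop:degree}, and the left side of \eqref{eq:limit} is \(\sum_j\delta_j\int|D''\pi_j|^2\). Since \(y=\mu_m\Id-\sum_j\delta_j\pi_j\) and \(\Tr\Phi=0\), \eqref{eq:limit} becomes
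\[
 \sum_j\delta_j\int_U\bigl(\Tr(\pi_j\Phi)-|D''\pi_j|^2\bigr)\ge0 .
\]
By Proposition~\ref{prop:degree} and stability, every term is negative. This is a contradiction.
\end{proof}

\subsection{The energy inequality}

\begin{prop}\label{prop:energy}
Put \(f_\beta=1-\phi/\beta\). Along any sequence of regular values \(\beta\to\infty\),
\[
 \int_{M_\beta}f_\beta\bigl(|\Psi^0_{h_\beta}|_{h_\beta}^2+2|\partial_{h_\beta}\theta|_{h_\beta}^2\bigr)=J(\beta)+o(1).
\]
\end{prop}

\begin{proof}
We have \(\Lambda\Psi^0_{h_\beta}=0\) and \(\Tr\partial_{h_\beta}\theta=0\). By the pointwise Hodge--Riemann identities, the left side is \(\int f_\beta Q(\cF_{h_\beta})\wedge\Omega\).

Let \(D'_t\) and \(\cF_t\) belong to the metric \(Ke^{ts}\). Then \(\dot\cF_t=D''D'_ts\), and \(\Tr\cF_t\) is independent of \(t\). The Bianchi identities \(D''\cF_t=D_t'\cF_t=0\) give \(Q(\cF_{h_\beta})-Q(\cF_K)=\bar\partial\partial R\), where
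\begin{align*}
 R&=2\int_0^1\Tr(s\cF_t)\,dt\\
 &=2\Tr(s\cF_K)+2\int_0^1(1-t)\bigl(\bar\partial\Tr(sD'_ts)-\Tr(D''s\wedge D'_ts)\bigr)dt .
\end{align*}
Both \(f_\beta\) and \(R\) vanish at the points of \(\partial M_\beta\). Two integrations by parts show that the left side of the proposition minus \(J(\beta)\) equals
\[
 \int_{M_\beta}\bar\partial\partial f_\beta\wedge R\wedge\Omega .
\]
The term \(\bar\partial\Tr(sD_t's)\) contributes zero by Stokes' theorem, as \(s=0\) on the boundary. Only the \((1,1)\)-part of \(R\) matters, and \(|\bar\partial\partial f_\beta|\le C/\beta\). So the integral is at most, in absolute value,
\[
 \frac C\beta\int_{M_\beta}\Bigl(|s||\Psi_K|+\int_0^1|D''s|^2_{Ke^{ts}}\,dt\Bigr)
 \le\frac C\beta\int_{M_\beta}|s||\Psi_K| .
\]
Here we used Lemma~\ref{lem:test} with \(N=1\) and \(\tau\) the identity. By Proposition~\ref{prop:bound}, the last expression is at most \(C\int_U\min(1,\phi/\beta)|\Psi_K|\). This tends to zero by \eqref{eq:L1}.
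\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:A}]
The function \(J\) is continuous and regular values of \(\phi\) are dense. By Proposition~\ref{prop:cw}, there are regular values \(\beta_\nu\to\infty\) with \(\limsup J(\beta_\nu)\le\mathcal I\). By Proposition~\ref{prop:bound} and (Q1), a subsequence of \(h_{\beta_\nu}\) converges smoothly on compact subsets of \(U\) to a metric \(h=Ke^s\). It satisfies
\[
 \ii\Lambda\Psi_h=c\Id,\qquad\det h=\ell_E,\qquad|s|\le-Cu .
\]
This gives (1).

Locally on \(X'\), both \(s\) and \(u_0\) are \(O(\log\phi)\). By Lemma~\ref{lem:size}(b), in a holomorphic split frame \(h\) agrees with \(\diag(\prod_i|z_i|^{2w_i(p_i(k))})\) up to factors \(\phi^{\pm C}\). Such factors do not change the growth sheaves. Hence \(P^{\bc}(h)\) is spanned by the \(\prod_iz_i^{\lceil c_i-w_i(p_i(k))\rceil}e_k\), and so equals \(E^{\bc}\) on \(X'\). This is (2).

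Proposition~\ref{prop:energy} and Fatou's lemma give (3). The left side of (3) is nonnegative, so Theorem~\ref{thm:A} follows.
\end{proof}

\section{Pluriharmonic metrics and parabolic prolongation}\label{sec:ph}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
All conclusions pass to orthogonal direct sums, so we may assume that \((E_*,\theta)\) is stable. Let \(H\) be the metric of Theorem~\ref{thm:C}. The harmonic form \(\varsigma=\frac{\ii}{2\pi}\Tr F_H\) is primitive, because the parabolic degree is zero. Since \(\int\parch_2(E_*)\wedge\Omega=0\),
\[
 \int_X\Dpar(E_*)\wedge\Omega=\int_X\varsigma^2\wedge\Omega=-\int_X|\varsigma|^2 .
\]
Theorem~\ref{thm:C}(3) now forces \(\varsigma=0\), \(\Psi_H^0=0\) and \(\partial_H\theta=0\). Thus \(H\) is pluriharmonic.

The coefficients of the characteristic polynomial of \(\theta\) are logarithmic symmetric differentials on \(X'\), and they extend across \(Z\) by Hartogs' theorem. So \(H\) is tame. By (Q4), it is acceptable, and the \(P^{\bc}(H)\) form a locally abelian parabolic bundle with logarithmic Higgs field \(\theta\).

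The sheaves \(P^{\bc}(H)\) and \(E^{\bc}\) are reflexive subsheaves of the direct image of \(E|_U\). By Theorem~\ref{thm:C}(2) they agree off \(Z\), which has codimension at least three. Hence they are equal. So \(H\) is adapted to \(E_*\), and \(E_*\) is locally abelian.
\end{proof}

\section*{AI Disclosure}
This paper was written by Claude, an AI system. It has not been checked by a human referee.

\end{document}
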